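\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\was}{\mathcal{W}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\iF}{\mathring{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\sing}{sing}

\title{Wasserstein barycenters on polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
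\maketitle

\begin{abstract}
Bertrand and Ma proved that on a metric graph, if a law $\PP$ charges the absolutely continuous measures, then its Wasserstein barycenters are absolutely continuous away from the vertices. We determine, in every dimension, the Euclidean, hyperbolic and spherical polyhedral complexes to which this theorem extends: such barycenters are always absolutely continuous on each open cell if and only if every link of positive dimension has diameter at most $\pi$. Buildings and products of graphs satisfy this condition. Under it, we identify exactly the cells that such a barycenter can charge, and we bound the singular mass of a barycenter with no regularity assumption on $\PP$. On an arbitrary Euclidean or hyperbolic complex, absolute continuity still holds with respect to the one-dimensional Hausdorff measure outside a fixed countable set, and the exponent one cannot be improved in general.
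\end{abstract}

\tableofcontents

\section{Introduction}

We study the regularity of Wasserstein barycenters over a polyhedral complex $(X,d)$. Such a space is obtained by gluing convex polytopes of a fixed constant curvature $\kappa\in\R$, the \emph{cells}, along common faces. It is assumed to be locally finite, connected, complete for its length distance, and not reduced to a point. The complexes of dimension one are the metric graphs. The relative interior $\iF$ of a cell $F$ carries its volume measure $\Hm_F$, which is a Dirac mass when $F$ is a vertex. The reference measure $\Hm$ of $X$ is the sum of the $\Hm_F$ over the maximal cells. Precise definitions are given in Section~\ref{sec-preli}.

Let $(\was(X),d_W)$ be the quadratic Wasserstein space over $X$, and let $\was^{ac}(X)$ be the set of its elements that are absolutely continuous with respect to $\Hm$. A \emph{barycenter} of $\PP\in\was(\was(X))$ is a minimiser of
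\[
\mu\longmapsto\int_{\was(X)}d_W(\mu,\nu)^2\diff\PP(\nu).
\]
Barycenters exist \cite{LL}, but they need not be unique, even when $X$ is a tree \cite{BM}. All our statements concern every barycenter.

The regularity problem asks whether a barycenter inherits absolute continuity from the measures that it averages. Agueh and Carlier \cite{AC} gave the first positive answer, in Euclidean space. It was followed by results on compact manifolds \cite{KP}, on compact Aleksandrov spaces \cite{Jiang}, on manifolds with a lower Ricci bound \cite{Ma}, on RCD spaces under an entropy assumption \cite{HLZ}, and on some sub-Riemannian manifolds \cite{Lin}. In all these settings geodesics essentially do not branch, whereas they do in a typical complex. Han and Liu \cite{HL} showed that an entropy inequality at barycenters forces essential non-branching, even when a small additive error is allowed, so this tool is not available here.

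For branching spaces, the best result we know of is due to Bertrand and Ma \cite{BM}, after earlier work of Ma on trees \cite{MaPhD}. It states that if $X$ is a metric graph and $\PP(\was^{ac}(X))>0$, then every barycenter of $\PP$ is absolutely continuous in the interior of each edge. Atoms do occur at vertices. On the tripod $T$, three absolutely continuous measures $\nu_i$ carried by the outer halves of the three legs, with equal weights, have as barycenter the Dirac mass at the centre $o$.

Two examples show what to expect in higher dimension. On $T\times[0,1]$, the measure $\delta_o\otimes\mathrm{Leb}$ is the barycenter of the $\nu_i\otimes\mathrm{Leb}$. It is singular, but it is absolutely continuous with respect to the volume of the cell that carries it. Absolute continuity should therefore be understood cell by cell. Even in this form it can fail. Take the chain of squares $[0,1]^2\cup[1,2]^2\cup[2,3]^2$. Every geodesic from the first square to the third has its midpoint on the diagonal of the second. Hence this diagonal carries every Wasserstein midpoint of the uniform measures on the two outer squares.

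Our main theorem says exactly when the second phenomenon is absent. The criterion involves the \emph{link} $\Lk(F)$ of a cell $F$, which is the spherical complex of unit vectors normal to $F$, with its length distance. A disconnected link has infinite diameter.

\begin{thm}\label{thm-main}
For a polyhedral complex $X$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $X$ is \emph{quasi regular}: whenever $\PP\in\was(\was(X))$ satisfies $\PP(\was^{ac}(X))>0$, the restriction of any barycenter of $\PP$ to any open cell $\iF$ is absolutely continuous with respect to $\Hm_F$.
\item Every link of positive dimension has diameter at most $\pi$.
\item Every link of positive dimension is connected, and every link of dimension one has diameter at most $\pi$.
\end{enumerate}
If they do not hold, then (i) already fails on a maximal cell for some $\PP$ supported on two measures.
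\end{thm}

We call (ii) the \emph{link condition}.

\begin{rmk}
A graph has no link of positive dimension, so Theorem~\ref{thm-main} contains the theorem of Bertrand and Ma. The link condition also holds for finite products of graphs, for open books, and for locally finite spherical, Euclidean and hyperbolic buildings. It fails for a non-convex plane polygon. It also fails for the tree spaces of \cite{BHV} of dimension at least two, where some link is a Petersen graph with edges of length $\pi/2$. Conditions of the form (iii), with diameter equal to $\pi$ and together with an upper curvature bound, appear in the metric characterisation of buildings by Charney and Lytchak \cite{CL}. No curvature bound is assumed here.
\end{rmk}

The next result determines which cells can be charged, and it removes the assumption on $\PP$. Let $\angle$ be the distance of $\Lk(F)$ truncated at $\pi$. We call a non-maximal cell $F$ \emph{sticky} if some probability measure $m$ on $\Lk(F)$ satisfies
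\begin{equation}\label{eq-sticky}
\int\cos\angle(\xi,\eta)\diff m(\eta)<0\qquad\text{for all }\xi\in\Lk(F).
\end{equation}
The word and the inequality come from the study of Fr\'echet means of points \cite{Hotz, LTH}. We set
\[
\Hm^*:=\Hm+\sum_{F\text{ sticky}}\Hm_F,
\]
and we write $\sing(\mu\,|\,\lambda)$ for the total mass of the singular part of $\mu$ with respect to $\lambda$.

\begin{thm}\label{thm-sticky}
Assume that $X$ satisfies the link condition.
\begin{enumerate}
\item For every $\PP\in\was(\was(X))$ and every barycenter $\mu$ of $\PP$,
\[
\sing(\mu\,|\,\Hm^*)\le\sing(\nu\,|\,\Hm)\qquad\text{for $\PP$-almost every }\nu.
\]
In particular, $\mu\ll\Hm^*$ if $\PP(\was^{ac}(X))>0$.
\item For every sticky cell $F$, there is a finitely supported $\PP$ with $\PP(\was^{ac}(X))=1$ whose barycenters are all concentrated on $\iF$.
\end{enumerate}
\end{thm}

In a graph, the sticky cells are the vertices of degree at least three. Our last theorem describes what remains true without the link condition. We denote by $\Hm^s$ the $s$-dimensional Hausdorff measure.

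\begin{thm}\label{thm-general}
Let $X$ be any polyhedral complex with $\kappa\le0$. There is a countable set $S\subset X$, which depends only on $X$ and is disjoint from the interiors of the maximal cells, with the following property. For every $\PP\in\was(\was(X))$, every barycenter $\mu$ of $\PP$, and every Borel set $N\subset X\setminus S$ with $\Hm^1(N)=0$,
\[
\mu(N)\le\sing(\nu\,|\,\Hm)\qquad\text{for $\PP$-almost every }\nu.
\]
In particular, $\mu(N)=0$ if $\PP(\was^{ac}(X))>0$. If the link of some vertex has positive dimension and diameter larger than $\pi$, then $\Hm^1$ cannot be replaced by $\Hm^s$ for any $s>1$.
\end{thm}

The exponent $1$ is thus optimal for every two-dimensional complex with $\kappa\le0$ that is not quasi regular. We do not determine the best exponent for a given complex of higher dimension whose link condition fails only at cells of positive dimension.

\medskip
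\noindent\textbf{Organisation of the paper:} Section~\ref{sec-preli} collects the local geometry of complexes and the facts we need on Wasserstein spaces.

Section~\ref{sec-fine} is valid on every complex. The proof in \cite{BM} ends with an appeal to the regularity theorem on the real line, and we replace this step with a direct estimate. On a subset of diameter $r$ of a cell, the tangential velocity of the transport from the barycenter oscillates by $O(r)$ on average. This estimate plays the role of the second order balance of Kim and Pass \cite{KP} and of Ma's Hessian equality \cite{Ma}. Its proof uses the restriction idea of \cite{BM} and needs no Kantorovich potentials.

In Section~\ref{sec-dev} we show that, under the link condition, every geodesic can be unfolded into the model space using a countable family of charts. This is our substitute for the branched covering of \cite{BM}. The three theorems are then proved in Section~\ref{sec-main}.

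\section{Preliminaries}\label{sec-preli}

\subsection{Polyhedral complexes}

Let $M^n_\kappa$ be the sphere, Euclidean space or hyperbolic space of dimension $n$ and curvature $\kappa$. A \emph{polytope} is the convex hull of finitely many points of some $M_\kappa^n$, taken in an open hemisphere if $\kappa>0$.

\begin{defn}[Complex]
A \emph{complex} is a set $X$ covered by subsets, called cells, each identified with a polytope of curvature $\kappa$, such that:
\begin{itemize}
\item the faces of a cell, with their induced geometry, are cells;
\item two cells are disjoint or meet in a common face;
\item each point belongs to finitely many cells.
\end{itemize}
The distance $d(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$ made of finitely many segments, each contained in a cell.
\end{defn}

The letter $X$ always denotes a connected complete complex with more than one point. It has countably many cells, and it is proper and geodesic by the Hopf--Rinow theorem; see \cite[Chapters I.3 and I.7]{BH}. Geodesics of $X$ are minimising and are parametrised on $[0,1]$ with constant speed. Non-empty open sets have positive $\Hm$-measure. We write $c:=d^2/2$.

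\begin{defn}[Link and tangent cone]
Let $F$ be a cell and $z\in\iF$. For a cell $\tau\supsetneq F$, the unit vectors at $z$ that are orthogonal to $F$ and point into $\tau$ form a spherical polytope $\Lk(F,\tau)$ of dimension $\dim\tau-\dim F-1$. These polytopes are the cells of a finite, possibly disconnected, complex $\Lk(F)$ of curvature $1$. Parallel transport along $F$ identifies the links obtained at different points $z$. We denote the length distance of $\Lk(F)$ by $d_F\in[0,\infty]$ and set $\angle:=\min(\pi,d_F)$.

The \emph{normal cone} is $\Nor_F:=\{t\xi;\ t\ge0,\ \xi\in\Lk(F)\}$, with $\Nor_F=\{0\}$ if $F$ is maximal. On it we set $|t\xi|=t$ and $\langle t\xi,t'\xi'\rangle=tt'\cos\angle(\xi,\xi')$. The \emph{tangent cone} is $T_zX:=T_zF\times\Nor_F$. For $W=(W_F,W_\perp)$ and $Y=(Y_F,Y_\perp)$ we put
\[
\langle W,Y\rangle:=g_z(W_F,Y_F)+\langle W_\perp,Y_\perp\rangle,\qquad\|W\|^2:=\langle W,W\rangle,
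\]
where $g$ is the Riemannian metric of $F$.
\end{defn}

The link of the cell $\Lk(F,\tau)$ in the complex $\Lk(F)$ is $\Lk(\tau)$. Hence, if $X$ satisfies the link condition, so do its links of positive dimension.

\subsubsection*{Local metric properties}

A short vector $W\in T_zX$ points into some cell, and $\exp_zW$ is defined in that cell. We use the standard description of small balls as cones \cite[Theorem I.7.39 and Proposition I.5.15]{BH}.

\begin{prop}\label{prop-cone}
For every compact set $K\subset\iF$ there is $\rho>0$ such that, for $z\in K$, the map $\exp_z$ is a bijection from $\{\|W\|<\rho\}$ onto the open ball $B(z,\rho)$. Moreover $d(\exp_zW,\exp_zY)$ is the third side of the triangle of $M^2_\kappa$ in which two sides of lengths $\|W\|$ and $\|Y\|$ make an angle of cosine $\langle W,Y\rangle/(\|W\|\|Y\|)$.
\end{prop}

The radius given in \cite{BH} depends only on the distances from $z$ to the faces not containing $z$, within the cells containing $z$. This is why it is uniform on $K$. We record three consequences.

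\smallskip
\emph{Geodesics.} A geodesic issued from $z$ starts as $t\mapsto\exp_z(tW)$. By compactness, every geodesic is a finite concatenation of segments contained in cells. Suppose that a geodesic passes through $z\in\iF$ at an interior time, with backward and forward velocities $W^-$ and $W^+$. Then $\langle W^-,W^+\rangle=-\|W^-\|^2=-\|W^+\|^2$, that is,
\begin{equation}\label{eq-refraction}
W^+_F=-W^-_F,\qquad W_\perp^\pm=t\xi^\pm\ \text{ for a common }t\ge0,\qquad d_F(\xi^-,\xi^+)\ge\pi\ \text{ if }t>0.
\end{equation}

\smallskip
\emph{First variation.} On a small ball of $M_\kappa^2$ the squared distance is smooth, and it is convex in each variable. After reducing $\rho$, Taylor's formula gives, for $z\in K$ and $\|W\|,\|Y\|<\rho$,
\begin{equation}\label{eq-taylor}
0\le c(\exp_zW,\exp_zY)-\tfrac12\|Y\|^2+\langle W,Y\rangle\le C\|W\|^2.
\end{equation}

\smallskip
\emph{Fermi coordinates.} Let $k=\dim F$. We identify $\iF$ with an open subset of $\R^k$ through an analytic chart, and we denote the Euclidean norm and scalar product by $|\cdot|$ and a dot. Given $p\in\iF$, the points
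\[
[b,\zeta]:=\exp_b(0,\zeta),\qquad b\in\iF\text{ close to }p,\quad\zeta\in\Nor_F\text{ small},
\]
parametrise a neighbourhood of $p$ in $X$. If $z,b\in K$ and $r:=|b-z|+|\zeta|$ is small, then $[b,\zeta]=\exp_zW$ with
\begin{equation}\label{eq-fermi}
W_F=b-z+O(r^2),\qquad W_\perp=(1+O(r))\,\zeta,
\end{equation}
uniformly on $K$. Indeed, for $\zeta=t\xi$ the computation takes place in the space $M_\kappa^{k+1}$ spanned by $F$ and $\xi$, and it does not depend on $\xi$. There $W$ is a smooth function of $(z,b,t)$. It vanishes at $(b,t)=(z,0)$, its differential in $(b,t)$ at this point is the identity, and its normal component vanishes for $t=0$.

\smallskip
Finally, we use two elementary facts on Hausdorff measures. Locally Lipschitz maps send $\Hm^s$-null sets to $\Hm^s$-null sets. If $\Hm^s(Z)=0$, then $\Hm^{s+j}(Z\times\R^j)=0$.

\subsection{Wasserstein spaces}

The space $\was(X)$ consists of the Borel probability measures on $X$ with finite second moment. The number $d_W(\mu,\nu)^2$ is the minimum of the integral of $d^2$ over the transport plans between $\mu$ and $\nu$.

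\subsubsection{Measurable selection}

For fixed $\mu$, there is a measurable map $\nu\mapsto\pi_\nu$ such that $\pi_\nu$ is an optimal plan between $\mu$ and $\nu$ \cite[Corollary 5.22]{Villani}. Since $X$ is proper, the theorems of Arzel\`a--Ascoli and Kuratowski--Ryll-Nardzewski provide a Borel choice of a geodesic $\gamma_{z,x}$ from $z$ to $x$. Let $V(z,x)\in T_zX$ be its initial velocity, so that $\|V(z,x)\|=d(z,x)$. For $z\in\iF\subset\R^k$, we define the \emph{tangential velocity} $v(z,x)\in\R^k$ by
\[
v(z,x)\cdot a=g_z(V_F(z,x),a)\qquad\text{for all }a\in\R^k.
\]
The maps $v$ and $V_\perp$ are Borel on $\iF\times X$, because $V(z,x)=t^{-1}\exp_z^{-1}\gamma_{z,x}(t)$ for small $t>0$.

\subsubsection{Barycenters of finitely many measures}

The following classical fact (see \cite[Section 2.2]{Ma}) is only needed for the examples.

\begin{lem}\label{lem-finite}
Let $\PP=\sum_i\lambda_i\delta_{\nu_i}$ be finitely supported. Every barycenter $\mu$ of $\PP$ is concentrated on the set of points that minimise $\sum_i\lambda_ic(\cdot,x_i)$ for some choice of $x_i\in\operatorname{supp}\nu_i$.
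\end{lem}

\begin{proof}
Glue optimal plans to get random points $z$ and $x_i$, of laws $\mu$ and $\nu_i$, such that each pair $(z,x_i)$ is optimal. Let $w$ be a measurably chosen minimiser of $\sum_i\lambda_ic(\cdot,x_i)$. Unless $z$ is almost surely a minimiser as well, the law of $w$ has a smaller cost than $\mu$.
\end{proof}

\section{Fine properties of the transport from a barycenter}\label{sec-fine}

In this section $X$ is any complex, $\PP\in\was(\was(X))$ is arbitrary, and $\mu$ is a barycenter of $\PP$. We fix a cell $F$ of dimension $k\ge0$. The letter $C$ denotes constants that depend only on $X$ and on a compact set $K\subset\iF$.

\subsection{Restriction property and semiconcavity}

Let $B\subset X$ be a Borel set with $\mu(B)>0$. A \emph{$B$-sample} is a random triple $(\nu,z,x)$ such that $\nu$ has law $\PP$ and, given $\nu$, the pair $(z,x)$ has law $\mu(B)^{-1}\pi_\nu|_{B\times X}$. Note that $z$ is independent of $\nu$ and that $\E\,c(z,x)<\infty$. The next lemma is the form of the restriction property of \cite{BM} that we need.

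\begin{lem}\label{lem-restriction}
Let $(\nu,z,x)$ be a $B$-sample. Let $w$ be a bounded random point of $X$, defined on the same probability space and independent of $\nu$. Then $\E[c(w,x)-c(z,x)]\ge0$.
\end{lem}

\begin{proof}
Put $\mu':=\mu|_{X\setminus B}+\mu(B)\operatorname{Law}(w)$. For almost every $\nu$, the measure
\[
\pi_\nu|_{(X\setminus B)\times X}+\mu(B)\operatorname{Law}(w,x\mid\nu)
\]
is a transport plan between $\mu'$ and $\nu$. Since $\mu$ is a barycenter,
\[
0\le\frac12\int\big[d_W(\mu',\nu)^2-d_W(\mu,\nu)^2\big]\diff\PP(\nu)\le\mu(B)\,\E[c(w,x)-c(z,x)].\qedhere
\]
\end{proof}

We shall combine it with an upper bound for the cost. The proof is the usual argument for the semiconcavity of the squared Riemannian distance; compare \cite{CMS}.

\begin{lem}\label{lem-semiconcave}
Let $K\subset\iF$ be compact. For $z,b\in K$ and $\zeta\in\Nor_F$ with $|b-z|+|\zeta|$ small enough in terms of $K$, and for all $x\in X$,
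\[
c([b,\zeta],x)\le c(z,x)-v(z,x)\cdot(b-z)-\langle\zeta,V_\perp(z,x)\rangle+C(1+d(z,x))\big(|b-z|^2+|\zeta|^2\big).
\]
\end{lem}

\begin{proof}
Write $w=[b,\zeta]=\exp_zW$, $V=V(z,x)$ and $\ell=d(z,x)$. With $\rho$ as in \eqref{eq-taylor}, let $t=\rho/(2\rho+\ell)\in(0,1)$ and $y=\gamma_{z,x}(t)=\exp_z(tV)$. Since $d(w,x)\le d(w,y)+(1-t)\ell$, the convexity of the square and \eqref{eq-taylor} give
\[
c(w,x)\le\frac{c(w,y)}{t}+(1-t)\frac{\ell^2}{2}\le\frac{\ell^2}2-\langle W,V\rangle+\frac Ct\|W\|^2.
\]
It remains to insert \eqref{eq-fermi} and to use $\|V\|=\ell$ and $1/t=2+\ell/\rho$.
\end{proof}

\subsection{Oscillation of the velocity and null sets}

Let $e_1,\dots,e_k$ be the canonical basis of $\R^k$ and let $\Xi:=\{\pm e_1,\dots,\pm e_k\}\sqcup\Lk(F)$. For $\xi\in\Xi$ and $(z,x)\in\iF\times X$, we set
\[
h_\xi(z,x):=\begin{cases}v(z,x)\cdot\xi&\text{if }\xi=\pm e_i,\\ \langle\xi,V_\perp(z,x)\rangle&\text{if }\xi\in\Lk(F).\end{cases}
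\]
We have $|h_\xi(z,x)|\le C\,d(z,x)$ for $z$ in a compact set $K\subset\iF$.

\begin{defn}
A probability measure $m$ on $\Xi$ is \emph{balanced} if $\int h_\xi(z,x)\diff m(\xi)\ge0$ for all $(z,x)\in\iF\times X$.
\end{defn}

\begin{lem}\label{lem-balanced}
If $k\ge1$, the uniform measure on $\{\pm e_1,\dots,\pm e_k\}$ is balanced. If $F$ is neither maximal nor sticky, there is a balanced measure concentrated on $\Lk(F)$.
\end{lem}

\begin{proof}
The first claim is clear. For the second, $\cos\angle$ is a continuous kernel on the compact space $\Lk(F)$. The minimax theorem \cite{Sion} gives
\[
\max_m\min_\eta\int\cos\angle(\xi,\eta)\diff m(\xi)=\min_m\max_\xi\int\cos\angle(\xi,\eta)\diff m(\eta),
\]
where $m$ ranges over the probability measures on $\Lk(F)$. The right-hand side is nonnegative because $F$ is not sticky. Hence a maximiser of the left-hand side is balanced.
\end{proof}

The following estimate is the main analytic step of the paper.

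\begin{prop}\label{prop-osc}
For every compact set $K\subset\iF$ there are $C,r_0>0$ with the following property. Let $m$ be balanced and $0<r\le r_0$. Let $B\subset K$ be a Borel set of diameter at most $r$ in $\R^k$, with $\mu(B)>0$. Let $(\nu,z,x)$ and $(\nu,z',x')$ be $B$-samples that are independent conditionally on $\nu$. Then
\[
\E\int|h_\xi(z,x)-h_\xi(z',x')|\diff m(\xi)\le Cr\,\E[1+d(z,x)].
\]
\end{prop}

\begin{proof}
Fix $b\in B$, and put $A=\E[1+d(z,x)]$ and $v=v(z,x)$. We apply Lemma~\ref{lem-restriction} to two random points $w$. In both cases we bound $c(w,x)$ by Lemma~\ref{lem-semiconcave}, used on a compact neighbourhood of $K$ in $\iF$.

The first point is $w=z+(z-b)\in\iF$. It is independent of $\nu$, so
\begin{equation}\label{eq-first}
\E[v\cdot(z-b)]\le Cr^2A.
\end{equation}
For the second, let $\xi$ be any random element of $\Xi$ that is independent of $\nu$. Take $w=[b+r\xi,0]$ if $\xi=\pm e_i$, and $w=[b,r\xi]$ if $\xi\in\Lk(F)$. We obtain
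\[
0\le\E[v\cdot(z-b)]-r\,\E\,h_\xi(z,x)+Cr^2A.
\]
Together with \eqref{eq-first}, this gives
\begin{equation}\label{eq-second}
\E\,h_\xi(z,x)\le CrA.
\end{equation}

We now choose $\xi$ independent of $\nu$ but correlated with $(z,x)$. Let a bar denote the mean of a function on $\Xi$ with respect to $m$. Consider the random functions on $\Xi$
\[
H=h_\bullet(z,x),\quad H'=h_\bullet(z',x'),\quad D=H-H',\quad s=\operatorname{sign}(D-\overline D),\quad\theta=\tfrac12(s-\overline s),
\]
where $\operatorname{sign}0=0$. Since $|\theta|\le1$ and $\overline\theta=0$, the measure $(1+\theta)m$ is a probability measure. Given $(\nu,z,x,z',x')$, draw $\xi$ according to it.

Exchanging $(z,x)$ and $(z',x')$ preserves their joint law given $\nu$ and turns $\theta$ into $-\theta$. Hence the law of $\xi$ given $\nu$ is $m$, and \eqref{eq-second} applies. The same symmetry gives $\E\,\overline{H\theta}=\frac12\E\,\overline{D\theta}$. Moreover
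\[
\overline{D\theta}=\int(D-\overline D)\,\theta\diff m=\frac12\int|D-\overline D|\diff m.
\]
Therefore
\[
\E\,h_\xi(z,x)=\E\,\overline H+\frac14\,\E\int|D-\overline D|\diff m.
\]
Finally, $\overline H$ and $\overline{H'}$ are nonnegative because $m$ is balanced, so that $|\overline D|\le\overline H+\overline{H'}$. We conclude that
\[
\E\int|D|\diff m\le\E\int|D-\overline D|\diff m+2\,\E\,\overline H\le4\,\E\,h_\xi(z,x)\le CrA.\qedhere
\]
\end{proof}

The velocity thus behaves, on average over $\nu$, like a Lipschitz function of $z$. This is enough for it to preserve null sets.

\begin{prop}\label{prop-null}
Let $s>0$ and let $N\subset\iF$ be a Borel set with $\Hm^s(N)=0$. The following holds for $\PP$-almost every $\nu$.
\begin{enumerate}
\item There is an $\Hm^s$-null set $Z\subset\iF\times\R^k$ such that $(z,v(z,x))\in Z$ for $\pi_\nu$-almost every $(z,x)\in N\times X$.
\item If $F$ is neither maximal nor sticky, there are $\xi\in\Lk(F)$ and an $\Hm^s$-null set $Z\subset\iF\times\R^k\times\R$ such that $(z,v(z,x),h_\xi(z,x))\in Z$ for $\pi_\nu$-almost every $(z,x)\in N\times X$.
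\end{enumerate}
\end{prop}

\begin{proof}
We prove the second item. The proof of the first is obtained by deleting $\xi$, $h_\xi$ and $m$ throughout. Let $m$ be a balanced measure on $\Lk(F)$ and put $u_\xi=(v,h_\xi)$. We show that a suitable $Z$ exists for $\PP\otimes m$-almost every $(\nu,\xi)$. By taking countable unions, we may assume that $N$ lies in a compact set $K\subset\iF$.

For each integer $l\ge1$, partition $N$ into countably many Borel sets $B_{l,i}$ of diameter at most $r_{l,i}\in(0,r_0]$, with $\sum_ir_{l,i}^s\le4^{-ls}$. Discard those of $\mu$-measure zero. Let $a_{l,i}(\nu,\xi)$ be the mean of $u_\xi$ over $B_{l,i}\times X$ with respect to $\pi_\nu$, and set
\[
U_l(\nu,\xi):=\bigcup_iB_{l,i}\times\big\{a\in\R^{k+1};\ |a-a_{l,i}(\nu,\xi)|\le2^lr_{l,i}\big\}.
\]
The sum of the $s$-th powers of the diameters of the sets in this union is at most $3^s2^{-ls}$. Hence $Z(\nu,\xi):=\liminf_lU_l(\nu,\xi)$ is $\Hm^s$-null.

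Apply Proposition~\ref{prop-osc} to $m$ and, if $k\ge1$, to the uniform measure on the $\pm e_i$. With Jensen's inequality, this gives
\[
\iint\!\int_{B_{l,i}\times X}|u_\xi-a_{l,i}(\nu,\xi)|\diff\pi_\nu\diff m(\xi)\diff\PP(\nu)\le Cr_{l,i}\int\!\int_{B_{l,i}\times X}(1+d)\diff\pi_\nu\diff\PP(\nu).
\]
We use Markov's inequality and sum over $i$:
\[
\iint\pi_\nu\big\{z\in N,\ (z,u_\xi(z,x))\notin U_l(\nu,\xi)\big\}\diff m(\xi)\diff\PP(\nu)\le C2^{-l}\int\big(1+d_W(\mu,\nu)\big)\diff\PP(\nu).
\]
The right-hand side is summable in $l$. So, for almost every $(\nu,\xi)$, the integrands on the left are summable in $l$. By the Borel--Cantelli lemma, $(z,u_\xi(z,x))\in Z(\nu,\xi)$ for $\pi_\nu$-almost every $(z,x)\in N\times X$.
\end{proof}

\section{Development \& quasi regularity}\label{sec-dev}

\subsection{Developing geodesics into the model space}

A \emph{gallery} is a finite sequence of maximal cells of the same dimension in which consecutive cells meet in a face of codimension one. Unfolding a path along a gallery is a classical construction; see for instance \cite{BB}. We show that the link condition makes it possible for every geodesic, including those that meet cells of higher codimension.

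\begin{lem}\label{lem-gallery}
Assume that all links of positive dimension of $X$ are connected.
\begin{enumerate}
\item Two maximal cells containing a cell $F$ are joined by a gallery of cells containing $F$.
\item Any two maximal cells are joined by a gallery. In particular, they have the same dimension.
\end{enumerate}
\end{lem}

\begin{proof}
The first item implies the second, since $X$ is connected. The first item is clear if $\Lk(F)$ is empty or of dimension zero. Otherwise it amounts to the second item for the finite connected complex $\Lk(F)$, which satisfies the same assumption. The lemma follows for finite complexes by induction on the dimension, and then for all complexes.
\end{proof}

In the rest of this part, $X$ satisfies the link condition. Its maximal cells, now called \emph{chambers}, have a common dimension $n$. The measures $\Hm$ and $\Hm^n$ have the same null sets.

\begin{defn}[Charts]
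A \emph{chart} is a pair $(\tau,f)$, where $\tau$ is a chamber and $f$ is an isometric embedding of the polytope $\tau$ into $M^n_\kappa$. Two charts $(\tau,f)$ and $(\tau',f')$ are \emph{adjacent} if $\tau\cap\tau'$ has dimension $n-1$, if $f=f'$ on $\tau\cap\tau'$, and if $f(\tau)$ and $f'(\tau')$ lie on opposite sides of the image of this face. We denote by $\sim$ the equivalence relation generated by adjacency.
\end{defn}

A chart has finitely many adjacent charts, so each equivalence class is countable.

\begin{prop}\label{prop-dev}
Let $X$ satisfy the link condition and let $(\tau,f)$ be a chart.
\begin{enumerate}
\item Let $\gamma$ be a geodesic of $X$ with $\gamma(t)\in\tau$ for small $t$. Let $\bar\gamma:[0,1]\to M^n_\kappa$ be the Riemannian geodesic, not necessarily minimising, that equals $f\circ\gamma$ for small $t$. Then there is a chart $(\tau',f')\sim(\tau,f)$ such that $\gamma(1)\in\tau'$ and $f'(\gamma(1))=\bar\gamma(1)$.
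\item Assume that $\kappa=1$, and let $p\in\tau$ and $q\in X$ satisfy $d(p,q)\le\pi$. Then there is a chart $(\tau',f')\sim(\tau,f)$ such that $q\in\tau'$ and the spherical distance from $f(p)$ to $f'(q)$ equals $d(p,q)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first item implies the second. Indeed, let $\gamma$ be a geodesic from $p$ to $q$. By Lemma~\ref{lem-gallery}, we can replace $(\tau,f)$, without changing $f(p)$, by an equivalent chart whose chamber contains the beginning of $\gamma$. Then $\bar\gamma$ has length $d(p,q)\le\pi$, so it is minimising.

We prove the first item by induction on $n$, for all $\kappa$ at once. Choose $0=t_0<\dots<t_J=1$ such that $\gamma$ is a segment of a cell on each $[t_{i-1},t_i]$. Since cells meet along faces, a cell that contains the beginning of such a segment contains all of it. We construct charts $(\tau_i,f_i)\sim(\tau,f)$ such that $f_i\circ\gamma=\bar\gamma$ on $[t_{i-1},t_i]$, starting with $(\tau_1,f_1)=(\tau,f)$.

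Suppose that $(\tau_i,f_i)$ is constructed and that $i<J$. Let $F$ be the cell with $\gamma(t_i)\in\iF$, and let $W^\pm$ be as in \eqref{eq-refraction}. It suffices to find an equivalent chart $(\tau_{i+1},f_{i+1})$ that agrees with $f_i$ on $F$, such that $W^+$ points into $\tau_{i+1}$ and $df_{i+1}(W^+)=-df_i(W^-)$. If $W^\pm_\perp=0$, we keep the same chart. Otherwise $\xi^-\in\Lk(F,\tau_i)$, and we need
\begin{equation}\label{eq-antipode}
\xi^+\in\Lk(F,\tau_{i+1}),\qquad df_{i+1}(\xi^+)=-df_i(\xi^-).
\end{equation}

If $\Lk(F)$ has dimension zero, then $\xi^+\neq\xi^-$ points into another chamber containing $F$. The adjacent chart on that chamber satisfies \eqref{eq-antipode}. This is the only case that occurs for $n=1$.

If $\Lk(F)$ has positive dimension, then \eqref{eq-refraction} and the link condition force $d_F(\xi^-,\xi^+)=\pi$. Take as model space for $\Lk(F)$ the unit sphere of the normal space to $f_i(F)$ at $\bar\gamma(t_i)$. Consider the charts of $X$ whose chamber contains $F$ and which agree with $f_i$ on $F$. Taking differentials at $\gamma(t_i)$ is a bijection from these charts onto the charts of $\Lk(F)$, and it preserves adjacency in both directions. Now $\Lk(F)$ is connected, satisfies the link condition, and has dimension less than $n$. The second item, applied in $\Lk(F)$ to $\xi^-$ and $\xi^+$, gives an equivalent chart that sends $\xi^+$ to the antipode of $df_i(\xi^-)$. This is \eqref{eq-antipode}.
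\end{proof}

Let $F$ be a cell of dimension $k$ and codimension $j=n-k$. For each chamber $\tau\supset F$, we identify the cone $\Nor_{F,\tau}\subset\Nor_F$ over $\Lk(F,\tau)$ isometrically with a convex cone of $\R^j$. If $j=0$, this cone is $\{0\}$.

\begin{coro}\label{coro-endpoints}
Let $\tau\supset F$ be a chamber and let $Y\subset\iF\times\R^k\times\R^j$ be $\Hm^s$-null. Then the set of points $x\in X$ for which there is $z\in\iF$ with
\[
V_\perp(z,x)\in\Nor_{F,\tau}\qquad\text{and}\qquad(z,v(z,x),V_\perp(z,x))\in Y
\]
is $\Hm^s$-null.
\end{coro}

\begin{proof}
Fix a chart $(\tau,f)$. A triple $(z,v,\zeta)\in\iF\times\R^k\times\R^j$ determines a tangent vector of $M^n_\kappa$ at $f(z)$, whose component along $f(F)$ is dual to $v$ and whose normal component is $\zeta$. Let $\Psi(z,v,\zeta)$ be its image under the exponential map of $M_\kappa^n$. The map $\Psi$ is smooth, so $\Psi(Y)$ is $\Hm^s$-null. If $V_\perp(z,x)\in\Nor_{F,\tau}$, then $\gamma_{z,x}$ starts in $\tau$. By Proposition~\ref{prop-dev}, the set in the statement is therefore covered by the countably many null sets $(f')^{-1}(\Psi(Y))$, where $(\tau',f')\sim(\tau,f)$.
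\end{proof}

\begin{coro}\label{coro-linear}
Let $j\ge1$ and $\xi\in\Lk(F)$. There is a countable set $A$ of unit vectors of $\R^j$ with the following property. For every $\zeta\in\Nor_F$ there are a chamber $\tau\supset F$ and $a\in A$ such that $\zeta\in\Nor_{F,\tau}\subset\R^j$ and $\langle\xi,\zeta\rangle=a\cdot\zeta$.
\end{coro}

\begin{proof}
For $j=1$, take $A=\{\pm1\}$. For $j\ge2$, fix a chart $f$ of $\Lk(F)$ whose chamber contains $\xi$, and write $\zeta=t\eta$. Since $d_F(\xi,\eta)\le\pi$, Proposition~\ref{prop-dev} gives an equivalent chart $f'$, defined on some $\Lk(F,\tau)\ni\eta$, such that $\cos\angle(\xi,\eta)=f(\xi)\cdot f'(\eta)$. Extend $f'$ to a linear isometry of $\R^j$ and take $a=(f')^{-1}(f(\xi))$. Only countably many charts $f'$ are involved.
\end{proof}

\subsection{Proof of the main results}\label{sec-main}

Let $\mu$ be a barycenter of $\PP$. We call a Borel set $N\subset X$ \emph{thin} if, for $\PP$-almost every $\nu$, there is an $\Hm$-null Borel set $E\subset X$ such that $x\in E$ for $\pi_\nu$-almost every $(z,x)\in N\times X$. Countable unions of thin sets are thin. If $N$ is thin, then
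\begin{equation}\label{eq-thin}
\mu(N)=\pi_\nu(N\times X)\le\nu(E)\le\sing(\nu\,|\,\Hm)\qquad\text{for $\PP$-almost every }\nu.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm-sticky}}

\emph{Item 1.} By \eqref{eq-thin}, it suffices to show that every Borel set $N$ with $\Hm^*(N)=0$ is thin. We may assume that $N$ lies in an open cell $\iF$, of dimension $k$ and codimension $j=n-k$.

Suppose first that $F$ is a chamber or is sticky, so that $\Hm_F(N)=0$. If $k=0$, then $N$ is empty. If $k\ge1$, the first item of Proposition~\ref{prop-null} gives an $\Hm^k$-null set $Z$ for almost every $\nu$. The set $Y=Z\times\R^j$ is $\Hm^n$-null. Corollary~\ref{coro-endpoints}, applied to each chamber containing $F$, shows that $N$ is thin.

Suppose now that $F$ is neither a chamber nor sticky. Since $\Hm^{k+1}(N)=0$, the second item of Proposition~\ref{prop-null} gives, for almost every $\nu$, a direction $\xi$ and an $\Hm^{k+1}$-null set $Z$. Let $A$ be the countable set that Corollary~\ref{coro-linear} associates with $\xi$. For $a\in A$, put
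\[
Y_a:=\{(z,v,\zeta)\in\iF\times\R^k\times\R^j;\ (z,v,a\cdot\zeta)\in Z\}.
\]
This set is isometric to $Z\times\R^{j-1}$, so it is $\Hm^n$-null. For $\pi_\nu$-almost every $(z,x)\in N\times X$, there are a chamber $\tau\supset F$ and $a\in A$ such that $V_\perp\in\Nor_{F,\tau}$ and $(z,v,V_\perp)\in Y_a$. Corollary~\ref{coro-endpoints}, applied to the countably many pairs $(\tau,Y_a)$, shows again that $N$ is thin.

\medskip
\emph{Item 2.} Let $F$ be sticky. The kernel $\cos\angle$ is uniformly continuous, so we may take $m=\sum_i\lambda_i\delta_{\eta_i}$ finitely supported in \eqref{eq-sticky}. There is then $\delta>0$ such that
\[
\sum_i\lambda_i\cos\angle(\xi,\eta_i)\le-2\delta\qquad\text{for all }\xi\in\Lk(F).
\]
Fix $p\in\iF$. For small $\eps>0$, consider the non-empty open sets
\[
U_i:=\{[b,t\eta];\ |b-p|<\eps,\ |t-\eps|<\eps^2,\ d_F(\eta,\eta_i)<\eps\}.
\]
Choose $\nu_i\in\was^{ac}(X)$ with compact support in $U_i$, and let $\PP=\sum_i\lambda_i\delta_{\nu_i}$.

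Let $x_i\in U_i$ and let $w$ minimise $\sum_i\lambda_ic(\cdot,x_i)$. Comparison with $p$ gives $d(w,p)=O(\eps)$. Hence $w=[z,s\xi]$ with $|z-p|=O(\eps)$ and $0\le s=O(\eps)$. Write $x_i=\exp_zY_i$. By \eqref{eq-fermi},
\[
\langle\xi,(Y_i)_\perp\rangle=\eps\cos\angle(\xi,\eta_i)+O(\eps^2).
\]
For $\eps$ small enough, the left inequality in \eqref{eq-taylor} yields
\[
\sum_i\lambda_ic(w,x_i)\ge\sum_i\lambda_ic(z,x_i)+s\eps\delta.
\]
Thus $s=0$, that is, $w\in\iF$. By Lemma~\ref{lem-finite}, every barycenter of $\PP$ is concentrated on $\iF$. \qed

\begin{rmk}
The first part of the proof applies to any exponent. Assume the link condition, and assume that $\PP$ charges a set of measures that vanish on $\Hm^s$-null sets. If $F$ has codimension $j<s$, then every barycenter of $\PP$ vanishes on the $\Hm^{s-j}$-null subsets of $\iF$.
\end{rmk}

\subsubsection{When the link condition fails}

\begin{prop}\label{prop-failure}
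Let $F$ be a cell of dimension $k$ whose link has positive dimension and diameter larger than $\pi$. There are a maximal cell $\tau$ of dimension at least $k+2$, a point $y\in X$ and a measure $\nu\in\was^{ac}(X)$ such that all barycenters of $\frac12\delta_\nu+\frac12\delta_{\delta_y}$ are concentrated on a submanifold of $\mathring\tau$ of dimension $k+1$.
\end{prop}

\begin{proof}
Choose $\xi,\eta\in\Lk(F)$ with $d_F(\xi,\eta)>\pi$, such that $\xi$ is interior to a maximal cell $\Lk(F,\tau)$ of positive dimension. If the link is connected, this is possible because such points $\xi$ are dense. Otherwise, take $\xi$ in a component of positive dimension and $\eta$ in another component. The cell $\tau$ is maximal and $\dim\tau\ge k+2$.

Fix $p\in\iF$ and a small $\eps>0$. Let $y=[p,2\eps\xi]\in\mathring\tau$, and let $\nu\in\was^{ac}(X)$ have compact support in the non-empty open set
\[
U:=\{x=[b,t\eta'];\ t>0,\ d(p,x)<\eps,\ d_F(\xi,\eta')>\pi\}.
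\]
Let $\gamma$ be a geodesic from $y$ to a point $x\in U$. Its length is less than $3\eps$, so it stays in the domain of the Fermi coordinates. We claim that it meets $\iF$.

If it does not, then $\gamma(u)=[b(u),t(u)\xi(u)]$ with $t(u)>0$, and $\xi(\cdot)$ is a piecewise smooth path in $\Lk(F)$ of length $\Theta>\pi$. In each cell containing $F$, the metric reads
\[
\alpha(t)^2g+\mathrm{d}t^2+\beta(t)^2g_{\Lk},
\]
where $\alpha$ and $\beta$ depend only on $\kappa$ and are positive for small $t>0$. The same formula holds in $M_\kappa^{k+2}$ around a subspace $M^k_\kappa\supset F$, with the unit circle in place of the link. Consider the curve of $M_\kappa^{k+2}$ with coordinates $b(u)$, $t(u)$ and angle $\frac\pi\Theta\int_0^u|\dot\xi|$. It is strictly shorter than $\gamma$. Its endpoints lie in a common subspace $M_\kappa^{k+1}$, on opposite sides of $M^k_\kappa$. The segment joining them therefore crosses $M^k_\kappa$ at a point $q$, and $q\in\iF$ because $q$ is within $5\eps$ of $p$. The two parts of this segment have the same lengths as the segments $[y,q]$ and $[q,x]$ of $X$. So $\gamma$ is not minimising, and the claim follows.

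Let $q\in\iF$ be a point of $\gamma$. By Proposition~\ref{prop-cone}, the part of $\gamma$ between $y$ and $q$ is the segment $[y,q]$ of $\tau$. Its length is at least $2\eps$, which exceeds $d(y,x)/2$. The midpoint of $\gamma$ thus lies in $\mathring\tau$, and in the $(k+1)$-dimensional subspace spanned by $F$ and $y$. The minimisers of $c(\cdot,x)+c(\cdot,y)$ are the midpoints of the geodesics from $y$ to $x$, so Lemma~\ref{lem-finite} concludes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm-main}}

Theorem~\ref{thm-sticky} shows that (ii) implies (i). Proposition~\ref{prop-failure} gives the converse, together with the last assertion of the theorem. Clearly (ii) implies (iii).

Assume (iii). We show, by induction on its dimension, that a link $L$ of dimension at least two has diameter at most $\pi$. The links of $L$ are links of $X$ of smaller dimension, so the connected complex $L$ satisfies the link condition. Fix $\xi\in L$ and a chart $f$ of $L$ whose chamber contains $\xi$. By the second item of Proposition~\ref{prop-dev}, each point at distance exactly $\pi$ from $\xi$ is sent to $-f(\xi)$ by an equivalent chart. The set $\Sigma$ of these points is therefore countable.

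A chamber of $L$ has dimension at least two, so it remains connected when $\Sigma$ is removed. Two consecutive chambers of a gallery share an uncountable face. By Lemma~\ref{lem-gallery}, the set $L\setminus\Sigma$ is connected. On this set, the distance to $\xi$ is continuous, vanishes at $\xi$ and omits the value $\pi$. Hence it is smaller than $\pi$, and (ii) follows. \qed

\subsubsection{Proof of Theorem \ref{thm-general}}

We define $S$ during the proof; it will contain the vertices. By \eqref{eq-thin}, we have to show that an $\Hm^1$-null Borel set $N\subset\iF\setminus S$ is thin, where $F$ is a cell of positive dimension. Fix $\nu$ for which the first item of Proposition~\ref{prop-null} provides an $\Hm^1$-null set $Z$. The non-maximal cells and the set $N$ itself are $\Hm$-null. It is therefore enough to prove that, for each maximal cell $\tau$, the set
\[
E:=\{x\in\mathring\tau;\ (z,v(z,x))\in Z\text{ for some }z\in N\text{ with }z\ne x\}
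\]
is $\Hm_\tau$-null.

\medskip
\emph{Step 1: types of geodesics.} Let $z\in\iF$ and $x\in\mathring\tau$ be distinct. Let $q_1,\dots,q_{J-1}$ be the successive points of $\gamma_{z,x}$, at interior times, where the normal velocities in \eqref{eq-refraction} do not vanish. There are finitely many of them. Put $q_0=z$ and $q_J=x$, and let $F_i$ be the cell with $q_i\in\iF_i$. Between $q_{i-1}$ and $q_i$, the geodesic is a segment of a cell $\sigma_i\supset F_{i-1}\cup F_i$. Moreover,
\begin{equation}\label{eq-transverse}
q_0\ne q_1,\qquad q_{i+1}\notin F_i\quad\text{for }1\le i\le J-1.
\end{equation}
We call $T=(F_0,\sigma_1,F_1,\dots,\sigma_J,F_J)$ a \emph{type} of the geodesic. There are countably many types.

Fix a type $T$. On the open subset of $\prod_i\iF_i$ defined by \eqref{eq-transverse}, consider the analytic functions
\[
\ell(q):=\sum_{i=1}^Jd_{\sigma_i}(q_{i-1},q_i),\qquad c_T:=\ell^2/2,
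\]
where $d_{\sigma_i}$ is the distance of the polytope $\sigma_i$. Let $\mathcal C$ be the set where $\partial_{q_i}c_T=0$ for $1\le i\le J-1$, and put $v_T:=-\partial_{q_0}c_T$. If $\gamma_{z,x}$ has type $T$, then its sequence $q$ belongs to $\mathcal C$ by minimality, and $v(z,x)=v_T(q)$ by the first variation formula.

\medskip
\emph{Step 2: the Riemannian Hessian of $c_T$ in the variables $(q_0,\dots,q_{J-1})$ is positive definite.} We have $\operatorname{Hess}c_T=\mathrm{d}\ell\otimes\mathrm{d}\ell+\ell\operatorname{Hess}\ell$, and each term of $\ell$ is convex because $\kappa\le0$. Suppose that the quadratic form $\operatorname{Hess}c_T$ vanishes at a vector $\dot q$ with $\dot q_J=0$. Then $\mathrm{d}\ell(\dot q)=0$, and the Hessian of each term of $\ell$ vanishes at $\dot q$.

The Hessian of the distance to a fixed point vanishes only in the radial direction. So $\dot q_{i+1}=0$ implies that $\dot q_i$ is parallel to the segment $[q_i,q_{i+1}]$. For $i\ge1$, this segment is not tangent to $F_i$ by \eqref{eq-transverse}, and therefore $\dot q_i=0$. By descending induction, $\dot q_1=\dots=\dot q_J=0$ and $\dot q_0$ is parallel to $[q_0,q_1]$. Then $\mathrm{d}\ell(\dot q)=0$ gives $\dot q_0=0$.

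By the implicit function theorem, $\mathcal C$ is an analytic manifold on which $(z,x)=(q_0,q_J)$ are local coordinates. Likewise, $\mathcal C^0:=\mathcal C\cap\{v_T=0\}$ is an analytic manifold on which $x=q_J$ is a local coordinate. Both are covered by countably many coordinate patches.

\medskip
\emph{Step 3: the part where $v_T\ne0$.} Slide $q_J$ along the last segment and keep the other $q_i$ fixed. This motion stays in $\mathcal C$ and rescales $v_T$ proportionally to $\ell$. Hence $\partial_x|v_T|\ne0$ on $\mathcal C\setminus\mathcal C^0$. Near each point of this set, we can therefore use $(z,|v_T|,x')$ as coordinates, where $x'$ consists of $\dim\tau-1$ coordinates of $x$. The set $Z':=\{(z,|v|);\ (z,v)\in Z\}$ is $\Hm^1$-null, so $Z'\times\R^{\dim\tau-1}$ is $\Hm^{\dim\tau}$-null. Since $x$ is a smooth function of the new coordinates, the set
\[
\{q_J;\ q\in\mathcal C\setminus\mathcal C^0,\ (q_0,v_T(q))\in Z\}
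\]
is $\Hm_\tau$-null.

\medskip
\emph{Step 4: the part where $v_T=0$.} Let $S$ consist of the vertices of $X$ and of the values of $q_0$ on those connected components of $\mathcal C^0$ where $q_0$ is constant, for all $F$, $\tau$ and $T$. This countable set depends only on $X$. If $F$ is maximal, then $\sigma_1=F$ and $v_T$ never vanishes, so $S$ does not meet $\iF$.

On a component where $q_0$ is constant, we have $q_0\notin N$. On any other component, some coordinate $\varphi$ of $q_0$ is a non-constant analytic function, so $\mathrm{d}\varphi\ne0$ outside a null set. The projection of $N$ on the corresponding axis is Lebesgue-null, and hence so is its preimage under $\varphi$. It follows that $\{q_J;\ q\in\mathcal C^0,\ q_0\in N\}$ is $\Hm_\tau$-null.

\medskip
The sets of Steps 3 and 4, taken over all types, cover $E$. Thus $N$ is thin, which proves the inequality of the theorem.

Finally, suppose that the link of a vertex has positive dimension and diameter larger than $\pi$. Proposition~\ref{prop-failure} with $k=0$ gives a law $\PP$ charging $\was^{ac}(X)$ whose barycenters are concentrated on a segment in the interior of a maximal cell. This segment avoids $S$ and is $\Hm^s$-null for every $s>1$. \qed

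\begin{thebibliography}{99}
\addcontentsline{toc}{section}{Bibliography}

\bibitem{AC}
{\sc M.~Agueh and G.~Carlier}, {\em Barycenters in the Wasserstein space}, SIAM J. Math. Anal., 43 (2011), pp.~904--924.

\bibitem{BB}
{\sc W.~Ballmann and M.~Brin}, {\em Orbihedra of nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci., 82 (1995), pp.~169--209.

\bibitem{BM}
{\sc J.~Bertrand and J.~Ma}, {\em Wasserstein barycenters on metric graphs}, arXiv:2604.17924, (2026).

\bibitem{BHV}
{\sc L.~J. Billera, S.~P. Holmes, and K.~Vogtmann}, {\em Geometry of the space of phylogenetic trees}, Adv. in Appl. Math., 27 (2001), pp.~733--767.

\bibitem{BH}
{\sc M.~R. Bridson and A.~Haefliger}, {\em Metric spaces of non-positive curvature}, vol.~319 of Grundlehren der mathematischen Wissenschaften, Springer, 1999.

\bibitem{CL}
{\sc R.~Charney and A.~Lytchak}, {\em Metric characterizations of spherical and Euclidean buildings}, Geom. Topol., 5 (2001), pp.~521--550.

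\bibitem{CMS}
{\sc D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager}, {\em A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math., 146 (2001), pp.~219--257.

\bibitem{HL}
{\sc B.-X. Han and D.-Y. Liu}, {\em On the geometry of Wasserstein barycenters II: Riemannian rigidity, essential non-branching, and Finsler models}, arXiv:2609.19564, (2026).

\bibitem{HLZ}
{\sc B.-X. Han, D.~Liu, and Z.~Zhu}, {\em On the geometry of Wasserstein barycenter I}, arXiv:2412.01190, (2024).

\bibitem{Hotz}
{\sc T.~Hotz, S.~Huckemann, H.~Le, J.~S. Marron, J.~C. Mattingly, E.~Miller, J.~Nolen, M.~Owen, V.~Patrangenaru, and S.~Skwerer}, {\em Sticky central limit theorems on open books}, Ann. Appl. Probab., 23 (2013), pp.~2238--2258.

\bibitem{Jiang}
{\sc Y.~Jiang}, {\em Absolute continuity of Wasserstein barycenters over Alexandrov spaces}, Canad. J. Math., 69 (2017), pp.~1087--1108.

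\bibitem{KP}
{\sc Y.-H. Kim and B.~Pass}, {\em Wasserstein barycenters over Riemannian manifolds}, Adv. Math., 307 (2017), pp.~640--683.

\bibitem{LTH}
{\sc L.~Lammers, D.~Tran Van, and S.~F. Huckemann}, {\em Sticky flavors}, arXiv:2311.08846, (2023).

\bibitem{LL}
{\sc T.~Le~Gouic and J.-M. Loubes}, {\em Existence and consistency of Wasserstein barycenters}, Probab. Theory Related Fields, 168 (2017), pp.~901--917.

\bibitem{Lin}
{\sc H.~Lin}, {\em Multi-marginal optimal transport on sub-Riemannian manifolds}, arXiv:2610.33721, (2026).

\bibitem{MaPhD}
{\sc J.~Ma}, {\em R\'egularit\'e des barycentres de Wasserstein}, PhD thesis, Universit\'e de Toulouse, 2025.

\bibitem{Ma}
{\sc J.~Ma}, {\em Absolute continuity of Wasserstein barycenters on manifolds with a lower Ricci curvature bound}, Calc. Var. Partial Differential Equations, 65 (2026), article~9; arXiv:2310.13832.

\bibitem{Sion}
{\sc M.~Sion}, {\em On general minimax theorems}, Pacific J. Math., 8 (1958), pp.~171--176.

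\bibitem{Villani}
{\sc C.~Villani}, {\em Optimal transport: old and new}, vol.~338 of Grundlehren der mathematischen Wissenschaften, Springer, 2009.

\end{thebibliography}

\end{document}
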